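\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\injcurv}{inj\,curv}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
{\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
{\endinnercustomtheorem}
\theoremstyle{definition}
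\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Self-extensions of modules generated in one degree]{Self-extensions and curvature of modules generated in one degree, and the Auslander-Reiten conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The commutative Auslander-Reiten conjecture predicts that a module $M$ with $\Ext_R^{i}(M,M\oplus R)=0$ for all $i>0$ is free. We prove it for graded modules generated in a single degree over an arbitrary positively graded algebra, which need not be Cohen-Macaulay or reduced. An explicit finite range of indices suffices: $1\le i\le 2s$ when $R$ is Artinian of socle degree $s$. If only the self-extensions of such a module vanish, we obtain an arithmetic restriction on its endomorphism ring, and lower bounds for the growth of its Betti numbers and of $\Ext_R^i(M,R)$. We also show that, for a module with a linear resolution and exponential growth, the curvature of the pair $(M,M\oplus R)$ can drop below that of $M$ only when the latter is an algebraic unit. The statements on the growth of Ext carry the usual annihilation hypothesis. As applications, we characterize polynomial rings and complete intersections through self-extensions of differentials and of conormal modules. The conjecture for arbitrary graded modules is not settled here.
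\end{abstract}
\maketitle

\section{Introduction}

Dey-Ghosh-Saha \cite{DGS} defined the curvature $\curv_R(M,N)$ of a pair of modules as the exponential growth rate of the number of generators of $\Ext^i_R(M,N)$. For a module $M$ of minimal multiplicity whose high self-extensions are killed by a fixed power of the maximal ideal, they proved that
\begin{equation}\label{eq:DGS}
\inf\{\curv_R(M),\injcurv_R(M)\}\le\curv_R(M,M).
\end{equation}
Behind this inequality lies the question of how much the self-extensions of a module know about its resolution. Its best known form is the conjecture of Auslander-Reiten \cite{AR}, which for a commutative local ring $R$ says that $\Ext_R^{>0}(M,M\oplus R)=0$ forces $M$ to be free.

The conjecture holds for complete intersections \cite{ADS}, for excellent CM (Cohen-Macaulay) normal domains containing $\mathbb Q$ \cite{HL}, and for rings with radical cube zero \cite{HSV}. Recent examples show that little room is left around it. A counterexample over a noncommutative symmetric algebra has been announced in \cite{OAI}. There are non-principal homogeneous ideals $I$ in one-dimensional graded Gorenstein domains with $\Ext^1(I,I)=0$ \cite{CGI,Ph}, and there is a non-free module over a commutative Artinian Gorenstein ring whose first two self-extension modules vanish \cite{BM}. On the positive side, Lyle \cite[Thm.~3.3, Rmk.~3.4]{Ly1} showed that homogeneous ideals in graded Gorenstein domains never violate the conjecture. In this article we allow any positively graded ring, and place the hypothesis on the degrees of the generators of the module instead.

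\begin{setup}\label{setup}
Let $R=\bigoplus_{n\ge0}R_n$ be a commutative Noetherian graded ring of dimension $d$, where $R_0=k$ is a field, and put $\fm=R_{>0}$. Modules are finitely generated and graded, and $M^*=\Hom_R(M,R)$. Fix a homogeneous system of parameters $\bx=x_1,\dots,x_d$ of $R$. For $N\ne0$, let $\sigma(N)$ be the largest internal degree in which the Koszul homology $H_*(\bx;N)$ is nonzero. Writing $H_N$ for the Hilbert series, put
\[
h_N(t)=H_N(t)\prod_{i=1}^d\big(1-t^{\deg x_i}\big)\in\ZZ[t,t^{-1}].
\]
When the $x_i$ are linear forms, $h_R$ is the usual $h$-polynomial of $R$.
\end{setup}

Our main result is the following.

\begin{customtheorem}{A}[See Theorems~\ref{thm:effective} and \ref{thm:gap}]\label{thm-A}
Let $M$ be a nonzero $R$-module.
\begin{enumerate}[\rm(1)]
\item Suppose that $M$ is generated in degree $0$, and that
\[
\Ext_R^i(M,M\oplus R)=0\quad\text{for }1\le i\le 2\sigma(M\oplus R)+d.
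\]
Then $M$ is free.
\item Suppose that $\Ext_R^{>0}(M,M\oplus R)=0$, and let $F$ be the minimal free resolution of $M$. If, for a single $n\ge 0$, each basis element of $F_{n+1}$ has larger degree than each basis element of $F_n$, then $M$ is free. In particular, $M$ is free if one of its syzygies is generated in one degree.
\end{enumerate}
\end{customtheorem}

If $R$ is Artinian of socle degree $s$, the range in (1) is $1\le i\le 2s$, independently of $M$ and of the embedding dimension of $R$. Part (2) covers every module whose resolution is eventually linear or eventually pure.

The vanishing of $\Ext_R^{>0}(M,R)$ cannot be omitted, as canonical modules show. Lyle \cite{Ly2} has proved that semidualizing modules which are not free have exponentially growing Betti numbers; for canonical modules of graded domains see also Kimura \cite{Ki}. The next result gives a conclusion of this kind for a class of modules that are only assumed to have no self-extensions. Here $\mu$ denotes the minimal number of generators.

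\begin{customtheorem}{B}[See Theorem~\ref{thm:selforth} and Corollary~\ref{cor:Gor}]\label{thm-B}
Let $M\neq0$ be generated in one degree, with $\Ext_R^{>0}(M,M)=0$. Let $\nu$ be the denominator of the fraction $\dim_k\End_R(M)_0/\mu(M)$ in lowest terms, and put $s=\deg h_R$.
\begin{enumerate}[\rm(1)]
\item The integer $\nu$ divides the leading coefficient of $h_R$.
\item If $\nu>1$, then $\curv_R(M)\ge\nu^{1/s}$, and $\Ext^i_R(M,R)\neq0$ for infinitely many $i$. If moreover $\fm^c\Ext_R^{\gg0}(M,R)=0$ for some $c$, then $\curv_R(M,R)\ge2^{1/s}$.
\item If $R$ is Gorenstein and $\End_R(M)_0=k$, then $M$ is free.
\end{enumerate}
\end{customtheorem}

In (3) the module is not assumed to be maximal CM. Our third result is a counterpart of \eqref{eq:DGS} for modules of arbitrary multiplicity.

\begin{customtheorem}{C}[See Theorem~\ref{thm:unit}]\label{thm-C}
Let $M$ have a linear resolution, with $\lambda:=\curv_R(M)>1$ and $\fm^c\Ext_R^{\gg0}(M,M\oplus R)=0$ for some $c$. Then
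\[
\curv_R(M)\le\curv_R(M,M\oplus R),
\]
unless $\lambda$ is an algebraic unit and $h_R$ is reducible of degree at least $4$.
\end{customtheorem}

The proofs are short, and their method has clear antecedents. The Euler characteristic formula in Corollary~\ref{cor:ABS} is due to Avramov-Buchweitz-Sally \cite{ABS}. Comparing lowest degree terms of graded Euler characteristics goes back to Wilson's proof of the generalized Nakayama conjecture for positively graded algebras \cite{Wi}. Hilbert series also enter the proof of the graded Tachikawa conjecture in \cite{LMS}, and Lyle's result in \cite{Ly1} is the closest one to Theorem~\ref{thm-A} that we know of. What we add are two versions of the formula that do not require eventual vanishing of Ext. One uses only finitely many Ext modules, and the other uses only their rate of growth.

These results fall short of the conjecture itself, even for graded modules over Gorenstein rings, and they say nothing about rings without a grading. Remark~\ref{rmk:limit} describes the graded case that remains.

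The article is arranged as follows. Section~\ref{sec:series} contains two lemmas on series and integer polynomials. Section~\ref{sec:pairs} treats Euler characteristics of pairs of modules. Theorem~\ref{thm-A} is proved in Section~\ref{sec:AR}, and Theorems~\ref{thm-B} and \ref{thm-C} in Section~\ref{sec:curv}. Applications to differentials and conormal modules are given in Section~\ref{sec:diff}.

\section{Curvature of sequences and poles of series}\label{sec:series}

We collect here the facts that turn growth rates into information on poles.

\begin{definition}
The curvature of a sequence $\{a_i\}$ of non-negative numbers is $\limsup_i a_i^{1/i}$. Following \cite{DGS}, $\curv_R(M,N)$ is the curvature of $\{\mu(\Ext_R^i(M,N))\}$, and $\curv_R(M)=\curv_R(M,k)$.
\end{definition}

\begin{lemma}\label{lem:converge}
Let $\{V^i\}_{i\ge i_0}$ be finite dimensional graded vector spaces, and let $b$ be an integer such that $V^i_j=0$ for $j>b-i$. Let $\gamma$ be the curvature of $\{\dim_kV^i\}$. Then $\sum_i(-1)^iH_{V^i}(u^{-1})$ is a Laurent series in $u$, and it converges for $0<|u|<1/\max\{1,\gamma\}$.
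\end{lemma}

\begin{proof}
The $i$th summand involves only powers $u^n$ with $n\ge i-b$. For $0<|u|<1$, the series is thus dominated by $\sum_i\dim_k(V^i)|u|^{i-b}$.
\end{proof}

\begin{lemma}\label{lem:arith}
Let $h\in\ZZ[t]$ satisfy $h(0)=1$.
\begin{enumerate}[\rm(1)]
\item For $g\in\ZZ[t]$, one can write $g/h=p/q$, where $p,q\in\ZZ[t]$ have no common root, $q(0)=1$, and $q$ divides $h$ in $\ZZ[t]$.
\item Let $f\in\ZZ[t]$ satisfy $f(0)=1$ and have leading coefficient $\pm\ell$ with $\ell\ge2$. Then $f$ has a root $\alpha$ with $0<|\alpha|\le\ell^{-1/\deg f}$. If $f$ is irreducible, then $h(\alpha^{-1})\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cancel a greatest common divisor in $\ZZ[t]$, and use Gauss's lemma. Every divisor of $h$ has constant term $\pm1$.

(2) The product of the roots of $f$ has absolute value $1/\ell$, which gives $\alpha$. If $h(\alpha^{-1})=0$, then $\alpha$ is a root of the monic integer polynomial $t^{\deg h}h(t^{-1})$. An irreducible $f$ would divide this polynomial in $\ZZ[t]$, contrary to $\ell\ge2$.
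\end{proof}

\section{Euler characteristics of pairs of modules}\label{sec:pairs}

For a nonzero module $M$, let $\indeg M$ be the least $j$ with $M_j\neq0$. It is the order of $H_M$, and of $h_M$, at $t=0$. Let $F$ be the minimal graded free resolution of $M$, with $F_n=\bigoplus_jR(-j)^{\beta_{nj}}$. Minimality gives $\beta_{nj}=0$ for $j<\indeg M+n$. Hence the rational function
\[
p_M(t):=\frac{H_M(t)}{H_R(t)}=\frac{h_M(t)}{h_R(t)}
\]
has the expansion $\sum_{n,j}(-1)^n\beta_{nj}t^j$ at $t=0$.

Let $K$ be the Koszul complex on $\bx$, placed in cohomological degrees $-d,\dots,0$. The Euler characteristic of $K\otimes_RN$ is $h_N(t)$, so that $\deg h_N\le\sigma(N)$. For a pair of nonzero modules put
\[
V^i(M,N)=H^i\big(K\otimes_R\Hom_R(F,N)\big).
\]

\begin{proposition}\label{prop:euler}
Each $V^i(M,N)$ has finite length, and it is zero for $i<-d$. Moreover:
\begin{enumerate}[\rm(1)]
\item $V^i(M,N)_j=0$ for $j>\sigma(N)-\indeg M-i$.
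\item $\sum_i(-1)^iH_{V^i(M,N)}(t)=p_M(t^{-1})\,h_N(t)$ in $\ZZ((t^{-1}))$.
\end{enumerate}
\end{proposition}

\begin{proof}
The elements of internal degree greater than $\sigma(N)$ form an exact subcomplex of $K\otimes_RN$. Let $Y$ be the quotient. It is a complex of modules of finite length, with Euler characteristic $h_N(t)$. Since $F$ is a bounded below complex of free modules, the map
\[
K\otimes_R\Hom_R(F,N)\cong\Hom_R(F,K\otimes_RN)\longrightarrow\Hom_R(F,Y)
\]
is a quasi-isomorphism. The $i$th term of the target is $\bigoplus_{l=0}^d\Hom_R(F_{i+l},Y^{-l})$. This module has finite length, vanishes for $i<-d$, and lives in degrees at most $\sigma(N)-\indeg M-i$. The first assertions and (1) follow.

In each internal degree, $\Hom_R(F,Y)$ is therefore a bounded complex of finite dimensional vector spaces. Its Euler characteristic can be computed from its terms, and equals $\big(\sum_{n,j}(-1)^n\beta_{nj}t^{-j}\big)h_N(t)$. This is (2).
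\end{proof}

The first consequence is the formula of \cite{ABS}.

\begin{corollary}[Avramov-Buchweitz-Sally]\label{cor:ABS}
If $\Ext_R^{\gg0}(M,N)=0$, then
\[
\sum_i(-1)^iH_{\Ext^i_R(M,N)}(t)=p_M(t^{-1})H_N(t)
\]
as rational functions.
\end{corollary}

\begin{proof}
Filter $\Hom_R(F,N)$ by its soft truncations. This shows that the left side of Proposition~\ref{prop:euler}.(2) is $\sum_i(-1)^ih_{\Ext^i_R(M,N)}(t)$. Now divide by $\prod_i(1-t^{\deg x_i})$.
\end{proof}

The second one bounds the curvature of a pair from below.

\begin{corollary}\label{cor:pole}
Suppose that $\fm^c\Ext_R^{\gg0}(M,N)=0$ for some $c$. If the rational function $p_M(u)h_N(u^{-1})$ has a pole at $\alpha$ with $0<|\alpha|<1$, then $\curv_R(M,N)\ge1/|\alpha|$.
\end{corollary}

\begin{proof}
Filtering $K$ by its terms gives, for $i\gg0$,
\[
\dim_kV^i(M,N)\le\sum_{l=0}^d\binom dl\dim_k\Ext_R^{i+l}(M,N)
\le\dim_k(R/\fm^c)\sum_{l=0}^d\binom dl\mu\big(\Ext_R^{i+l}(M,N)\big).
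\]
So $\{\dim_kV^i(M,N)\}$ has curvature at most $\curv_R(M,N)$. By Proposition~\ref{prop:euler} and Lemma~\ref{lem:converge}, the expansion of $p_M(u)h_N(u^{-1})$ at $0$ converges for $0<|u|<1/\max\{1,\curv_R(M,N)\}$. The pole $\alpha$ cannot lie in this region, and $|\alpha|<1$. The inequality follows.
\end{proof}

The third one says that finitely many vanishing Ext modules already give the formula.

\begin{lemma}\label{lem:finite}
Let $M\ne0$ be generated in degree $0$, and let $N\neq0$ satisfy $\indeg N\ge0$. Let $\sigma\ge\max\{\sigma(M),\sigma(N),\sigma(R)\}$. If $\Ext^i_R(M,N)=0$ for $1\le i\le2\sigma+d$, then
\[
h_M(t^{-1})\,h_N(t)=h_R(t^{-1})\,h_{\Hom_R(M,N)}(t).
\]
\end{lemma}

\begin{proof}
Put $G=\Hom_R(F,N)$ and $L=\Hom_R(M,N)=H^0(G)$. The complex $G/L$ has cohomology only in degrees greater than $2\sigma+d$. So $K\otimes_R(G/L)$ has cohomology only in degrees greater than $2\sigma$, while $K\otimes_RL$ lives in degrees at most $0$. Since $\sigma\ge0$, the long exact sequence gives
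\[
V^i(M,N)\cong H^i(K\otimes_RL)\ \text{ for }i\le0,\qquad V^i(M,N)=0\ \text{ for }1\le i\le2\sigma.
\]
For $i>2\sigma$, Proposition~\ref{prop:euler}.(1) shows that $V^i(M,N)$ lives in degrees at most $-\sigma-1$. By Proposition~\ref{prop:euler}.(2), the series $p_M(t^{-1})h_N(t)-h_L(t)$ involves only powers $t^j$ with $j\le-\sigma-1$. This remains true after multiplication by $h_R(t^{-1})$, which produces the Laurent polynomial
\[
D(t)=h_M(t^{-1})h_N(t)-h_R(t^{-1})h_L(t).
\]
On the other hand, $N$ and $L$ live in non-negative degrees, so $h_N$ and $h_L$ are polynomials. Also $h_M$ and $h_R$ have degree at most $\sigma$. Thus $D(t)$ involves only powers $t^j$ with $j\ge-\sigma$. Hence $D=0$.
\end{proof}

\section{On the Auslander-Reiten conjecture for graded modules}\label{sec:AR}

We begin with the effective statement.

\begin{theorem}\label{thm:effective}
Let $M\ne0$ be generated in degree $0$, and put $\sigma=\sigma(M\oplus R)$. If $\Ext_R^i(M,M\oplus R)=0$ for $1\le i\le2\sigma+d$, then $M$ is free.
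\end{theorem}

\begin{proof}
Write $M=R^{\oplus a}\oplus M'$, where $M'$ has no nonzero graded free summand, and suppose that $M'\neq0$. Then $M'$ is generated in degree $0$, has $\sigma(M')\le\sigma$, and satisfies the same vanishing. So we may assume that $M=M'$.

Apply Lemma~\ref{lem:finite} with $N=R$ and with $N=M$:
\[
h_M(t^{-1})h_R(t)=h_R(t^{-1})h_{M^*}(t),\qquad
h_M(t^{-1})h_M(t)=h_R(t^{-1})h_{\End_R(M)}(t).
\]
Multiply the first equation by $h_M(t)$ and the second by $h_R(t)$, and cancel $h_R(t^{-1})$. We obtain the identity of polynomials
\[
h_{\End_R(M)}(t)\,h_R(t)=h_{M^*}(t)\,h_M(t).
\]
Its constant term reads
\[
\dim_k\End_R(M)_0=\dim_k(M^*)_0\cdot\dim_kM_0.
\]
The identity map makes the left side positive. So there is a nonzero map $M\to R$ of degree $0$. It is nonzero on $M_0$, which it sends onto $R_0=k$. It is therefore surjective, and $R$ is a summand of $M$. This is a contradiction.
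\end{proof}

For maximal CM modules the range depends on the ring alone.

\begin{corollary}\label{cor:CM}
Let $R$ be CM, and let $s$ be the socle degree of $R/(\bx)$. A maximal CM module $M$ generated in one degree is free if $\Ext_R^i(M,M\oplus R)=0$ for $1\le i\le2s+d$.
\end{corollary}

\begin{proof}
Shift $M$ so that it is generated in degree $0$. The Koszul homology of $M\oplus R$ is $M/\bx M\oplus R/(\bx)$, which is a quotient of a direct sum of copies of $R/(\bx)$. Hence $\sigma(M\oplus R)=s$.
\end{proof}

When all the Ext modules vanish, a weaker condition on degrees is enough.

\begin{proposition}\label{prop:indeg}
Let $M\neq0$ satisfy $\Ext_R^{>0}(M,R)=0$ and $\Ext_R^{\gg0}(M,M)=0$. Then $M^*\neq0$. If $\indeg M+\indeg M^*>0$, then $\Ext^i_R(M,M)_0\neq0$ for some odd $i$.
\end{proposition}

\begin{proof}
Corollary~\ref{cor:ABS} with $N=R$ gives $H_{M^*}(t)=p_M(t^{-1})H_R(t)\neq0$. With $N=M$, it then gives
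\[
\sum_i(-1)^iH_{\Ext_R^i(M,M)}(t)=\frac{H_{M^*}(t)H_M(t)}{H_R(t)}.
\]
The right side has order $\indeg M+\indeg M^*$ at $t=0$. If this is positive, then $\sum_i(-1)^i\dim_k\Ext^i_R(M,M)_0=0$. The term with $i=0$ is positive, so some odd term is nonzero.
\end{proof}

\begin{theorem}\label{thm:gap}
Let $M$ satisfy $\Ext_R^{>0}(M,M\oplus R)=0$, and let $F$ be its minimal free resolution. If, for some $n\ge0$, each basis element of $F_{n+1}$ has larger degree than each basis element of $F_n$, then $M$ is free. The hypothesis on degrees holds whenever some $F_n$ is generated in one degree.
\end{theorem}

\begin{proof}
Suppose that $M$ is not free. If it had finite projective dimension $p>0$, then $\Ext_R^p(M,R)\neq0$. So all its syzygies are nonzero.

Let $M_1$ be the first syzygy. Clearly $\Ext_R^{>0}(M_1,R)=0$. Since $\Ext_R^{>0}(M,F_0)=0$, we also have
\[
\Ext^i_R(M_1,M_1)\cong\Ext_R^{i+1}(M,M_1)\cong\Ext^i_R(M,M)=0\quad\text{for }i\ge1.
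\]
By induction, the syzygy $L=\operatorname{Im}(F_{n+1}\to F_n)$ satisfies $\Ext_R^{>0}(L,L\oplus R)=0$.

Let $b$ be the largest degree of a basis element of $F_n$. By hypothesis, $\indeg L>b$. The restriction $F_n^*\to L^*$ is surjective because $\Ext_R^{n+1}(M,R)=0$, and so $\indeg L^*\ge-b$. This contradicts Proposition~\ref{prop:indeg}. The last assertion follows from the minimality of $F$.
\end{proof}

\begin{remark}\label{rmk:limit}
A graded counterexample to the conjecture would have $\indeg L+\indeg L^*\le0$ for each of its syzygies $L$. In particular, every term of its resolution would have generators in at least two degrees, and the ranges of degrees of any two consecutive terms would overlap. Our argument gives no information on such modules.
\end{remark}

\begin{example}
Eventual vanishing cannot be dropped from Proposition~\ref{prop:indeg}. Let $R=k[x,y]/(xy)$ and $M=R/(x)$. Then $\Ext_R^{>0}(M,R)=0$ and $\indeg M+\indeg M^*=1$. The resolution with differentials $x,y,x,y,\dots$ shows that $\Ext_R^i(M,M)$ is zero for odd $i$, and has length one for even $i>0$.
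\end{example}

\section{On curvature of modules with few self-extensions}\label{sec:curv}

In this section the vanishing of $\Ext_R^{>0}(M,R)$ is no longer assumed.

\begin{theorem}\label{thm:selforth}
Let $M\ne0$ be generated in one degree, with $\Ext_R^{>0}(M,M)=0$. Let $\nu$ be the denominator of $\dim_k\End_R(M)_0/\mu(M)$ in lowest terms, and put $s=\deg h_R$. Then $\nu$ divides the leading coefficient of $h_R$. If $\nu>1$, then $s\ge1$ and the following hold.
\begin{enumerate}[\rm(1)]
\item $\curv_R(M)\ge\nu^{1/s}$.
\item If $\fm^c\Ext_R^{\gg0}(M,R)=0$ for some $c$, then $\curv_R(M,R)\ge2^{1/s}$.
\item $\Ext_R^i(M,R)\neq0$ for infinitely many $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Shift $M$ so that it is generated in degree $0$. Write $p_M=h_M/h_R=p/q$ as in Lemma~\ref{lem:arith}.(1). Corollary~\ref{cor:ABS} gives $p_M(t^{-1})=H_{\End_R(M)}(t)/H_M(t)$. Since $\End_R(M)$ lives in non-negative degrees, letting $t\to0$ yields
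\[
\lim_{u\to\infty}\frac{p(u)}{q(u)}=\frac{\dim_k\End_R(M)_0}{\mu(M)}\neq0.
\]
Thus $p$ and $q$ have the same degree, and $\nu$ divides the leading coefficient of $q$. The latter divides the leading coefficient of $h_R$. Assume now that $\nu>1$. As $q(0)=1$, we have $1\le\deg q\le s$.

(1) By Lemma~\ref{lem:arith}.(2), $p_M$ has a pole $\alpha$ with $0<|\alpha|\le\nu^{-1/s}$. All roots of $h_k$ lie on the unit circle, so $\alpha$ is a pole of $p_M(u)h_k(u^{-1})$. Apply Corollary~\ref{cor:pole} with $N=k$.

(2) Some irreducible factor $f$ of $q$, normalized by $f(0)=1$, has leading coefficient of absolute value at least $2$. Lemma~\ref{lem:arith}.(2) provides a root $\alpha$ of $f$ with $0<|\alpha|\le2^{-1/s}$ and $h_R(\alpha^{-1})\neq0$. So $\alpha$ is a pole of $p_M(u)h_R(u^{-1})$. Apply Corollary~\ref{cor:pole} with $N=R$.

(3) If $\Ext_R^{\gg0}(M,R)=0$, then the hypothesis of (2) holds and $\curv_R(M,R)=0$, which contradicts (2).
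\end{proof}

The theorem is silent on cyclic modules. These are handled by a standard argument, which we recall.

\begin{lemma}\label{lem:cyclic}
If $I$ is a nonzero proper homogeneous ideal of $R$, then $\Ext_R^i(R/I,R/I)\ne0$ for some $i>0$.
\end{lemma}

\begin{proof}
Put $S=R/I$, and consider the change of rings spectral sequence
\[
E_2^{p,q}=\Ext_S^p(\Tor_q^R(S,S),S)\Longrightarrow\Ext_R^{p+q}(S,S).
\]
The $S$-module $\Tor_1^R(S,S)=I/I^2$ is nonzero. Let $g$ be its grade, so that $E_2^{g,1}\neq0$. If $\fp\supseteq I$ and $(I/I^2)_\fp=0$, then $I_\fp=0$. Hence every $\Tor_q^R(S,S)$ with $q\ge1$ is supported within the support of $I/I^2$, and $E_2^{p,q}=0$ for $p<g$ and $q\ge1$. Also $E_2^{p,0}=0$ for $p>0$. No nonzero differential enters or leaves the position $(g,1)$. Therefore $\Ext_R^{g+1}(S,S)\neq0$.
\end{proof}

\begin{corollary}\label{cor:Gor}
Let $M$ be generated in one degree, with $\End_R(M)_0=k$ and $\Ext_R^{>0}(M,M)=0$. If $R$ is Gorenstein, or if $\curv_R(M)\le1$, then $M$ is free.
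\end{corollary}

\begin{proof}
Here $\nu=\mu(M)$. If $R$ is Gorenstein, then $h_R$ is the Hilbert series of the Artinian Gorenstein ring $R/(\bx)$, and has leading coefficient $1$. In both cases Theorem~\ref{thm:selforth} gives $\nu=1$. So $M$ is cyclic, and Lemma~\ref{lem:cyclic} applies.
\end{proof}

\begin{example}
The bound in Theorem~\ref{thm:selforth}.(1) is attained. Let $R=k[y_1,\dots,y_r]/(y_1,\dots,y_r)^2$ with $r\ge2$, and let $M$ be its canonical module. It is injective, it has $r$ generators of the same degree, and $\End_R(M)=R$. So $\nu=r$, while $h_R=1+rt$. The first syzygy of $M$ is a nonzero $k$-vector space, so $\curv_R(M)=\curv_R(k)=r$.
\end{example}

We finish this section with modules whose self-extensions need not vanish. Recall that $M$ has a linear resolution if, after a shift, each $F_n$ is generated in degree $n$. For $f\in\ZZ[t]$, put $f^\sharp(t)=t^{\deg f}f(t^{-1})$.

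\begin{theorem}\label{thm:unit}
Let $M$ have a linear resolution, with $\lambda:=\curv_R(M)>1$ and $\fm^c\Ext_R^{\gg0}(M,M\oplus R)=0$ for some $c$. Then $-1/\lambda$ is a root of an irreducible factor $f$ of $h_R$ in $\ZZ[t]$, and the following hold.
\begin{enumerate}[\rm(1)]
\item If $\curv_R(M,R)<\lambda$, then $f^\sharp$ divides $h_R$, and $\lambda$ is an algebraic unit.
\item If $\curv_R(M,M\oplus R)<\lambda$, then $ff^\sharp$ divides $h_R$. In particular, $h_R$ is reducible of degree at least $4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Shift $M$ so that it is generated in degree $0$. Then $p_M(-t)=\sum_n\operatorname{rank}(F_n)\,t^n$ has non-negative coefficients and radius of convergence $1/\lambda$. By Pringsheim's theorem, $\alpha:=-1/\lambda$ is a pole of $p_M=h_M/h_R$. So it is a root of an irreducible factor $f$ of $h_R$.

(1) By Corollary~\ref{cor:pole}, the function $p_M(u)h_R(u^{-1})$ has no pole at $\alpha$. Hence $h_R(\alpha^{-1})=0$, and $f^\sharp$ divides $h_R$. Both $\alpha$ and $\alpha^{-1}$ are now roots of the monic integer polynomial $h_R^\sharp$. So $\lambda$ is a unit.

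(2) By (1), $\lambda$ is a unit greater than $1$. It is thus irrational, and $\deg f\ge2$. If $f^\sharp\neq\pm f$, these are coprime factors of $h_R$, and we are done. Suppose that $f^\sharp=\pm f$. Then $\alpha^{-1}$ is a conjugate of $\alpha$, so it is also a pole of $p_M\in\mathbb Q(t)$. By Corollary~\ref{cor:pole}, the function
\[
p_M(u)h_M(u^{-1})=p_M(u)\,p_M(u^{-1})\,h_R(u^{-1})
\]
has no pole at $\alpha$, although the first two factors on the right each have one. So $\alpha^{-1}$ is a multiple root of $h_R$, and $f^2=\pm ff^\sharp$ divides $h_R$.
\end{proof}

\section{Some applications to differentials and conormal modules}\label{sec:diff}

The module of K\"ahler differentials of a standard graded algebra is generated in one degree. So is the conormal module of an ideal generated by forms of equal degree. Theorem~\ref{thm:effective} therefore gives the following criteria, with no hypothesis on depth, multiplicity or reducedness.

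\begin{corollary}
Let $R=Q/I$, where $Q=k[y_1,\dots,y_n]$ is standard graded and $I\subseteq(y_1,\dots,y_n)^2$ is a homogeneous ideal.
\begin{enumerate}[\rm(1)]
\item Suppose that $k$ has characteristic $0$, and put $M=\Omega_{R/k}(1)$. Then $R$ is a polynomial ring if and only if $\Ext_R^i(M,M\oplus R)=0$ for $1\le i\le2\sigma(M\oplus R)+d$.
\item Suppose that $I$ is generated by forms of degree $e$, and put $M=(I/I^2)(e)$. Then $R$ is a complete intersection if and only if $\Ext_R^i(M,M\oplus R)=0$ for $1\le i\le2\sigma(M\oplus R)+d$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $M$ is generated in degree $0$. By Theorem~\ref{thm:effective}, the vanishing is equivalent to the freeness of $M$.

(1) The elements $dy_j$ generate $\Omega_{R/k}$ minimally. So this module is free exactly when all partial derivatives of all elements of $I$ belong to $I$. This holds if $I=0$. If $I\neq0$, then a nonzero form of least degree in $I$ has a nonzero partial derivative, and that derivative is not in $I$.

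(2) The module $I/I^2$ is free over $R$ if and only if $I$ is generated by a regular sequence. This is the theorem of Ferrand and Vasconcelos \cite[Thm.~2.2.8]{BH}, applied at the homogeneous maximal ideal of $Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS} M.~Auslander, S.~Ding and \O.~Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra \textbf{156} (1993), 273--317.

\bibitem{AR} M.~Auslander and I.~Reiten, \emph{On a generalized version of the Nakayama conjecture}, Proc. Amer. Math. Soc. \textbf{52} (1975), 69--74.

\bibitem{ABS} L.~L.~Avramov, R.-O.~Buchweitz and J.~D.~Sally, \emph{Laurent coefficients and Ext of finite graded modules}, Math. Ann. \textbf{307} (1997), 401--415.

\bibitem{BM} B.~B\"ohmler and R.~Marczinzik, \emph{Tor and Ext vanishing results for commutative Artinian rings}, arXiv:2608.09701.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

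\bibitem{CGI} L.~W.~Christensen, A.~Gerko and S.~B.~Iyengar, \emph{Some non-principal rigid ideals in Gorenstein domains of dimension one}, arXiv:2608.21666.

\bibitem{DGS} S.~Dey, D.~Ghosh and A.~Saha, \emph{Complexity and curvature of (pairs of) Cohen-Macaulay modules, and their applications}, arXiv:2411.17622.

\bibitem{HL} C.~Huneke and G.~J.~Leuschke, \emph{On a conjecture of Auslander and Reiten}, J. Algebra \textbf{275} (2004), 781--790.

\bibitem{HSV} C.~Huneke, L.~M.~\c{S}ega and A.~N.~Vraciu, \emph{Vanishing of Ext and Tor over some Cohen-Macaulay local rings}, Illinois J. Math. \textbf{48} (2004), 295--317.

\bibitem{Ki} K.~Kimura, \emph{On some problems concerning the growth of Betti numbers}, arXiv:2610.29309.

\bibitem{Ly1} J.~Lyle, \emph{On the totally acyclic condition and the Auslander-Reiten conjecture}, arXiv:2610.00022.

\bibitem{Ly2} J.~Lyle, \emph{Exponential growth of Bass numbers over local rings}, arXiv:2612.28548.

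\bibitem{LMS} J.~Lyle, J.~Monta\~no and K.~Sather-Wagstaff, \emph{Exterior powers and Tor-persistence}, J. Pure Appl. Algebra \textbf{226} (2022).

\bibitem{OAI} OpenAI, \emph{A counterexample to Tachikawa's second conjecture}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Ph} S.~Pham, \emph{A counterexample to the Huneke-Wiegand conjecture}, arXiv:2609.07615.

\bibitem{Wi} G.~V.~Wilson, \emph{The Cartan map on categories of graded modules}, J. Algebra \textbf{85} (1983), 390--398.

\end{thebibliography}

\end{document}
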